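\documentclass[11pt]{article}
\usepackage[margin=1.1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{corollary}{Corollary}
\theoremstyle{definition}
\newtheorem{example}{Example}[section]
\newtheorem{ass}{Assumption}
\renewcommand{\theass}{A.\arabic{ass}}
\newcommand{\PP}{\mathsf{P}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\F}{\mathcal{F}}
\newcommand{\G}{\mathcal{G}}
\newcommand{\Lg}{\mathcal{L}}
\newcommand{\M}{\mathcal{M}}

\title{A direct derivation of the filter for volatility\\ from prices observed at random times}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We consider an asset whose price satisfies
\[
dS_t=m(\theta_t)S_t\,dt+v(\theta_t)S_t\,dB_t,
\]
where $\theta$ is a hidden Markov process, and whose price is recorded only at random times $\tau_1<\tau_2<\cdots$ that may depend on $\theta$. Cvitani\'c, Liptser and Rozovskii found recursive equations for the conditional distribution of $\theta_t$ by the innovations method.

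We give a short proof of their theorem in its full generality. The update at an observation time is Bayes' rule. The equation between observations is Dynkin's formula, stopped at the next observation and divided by the probability that this observation has not yet arrived. The proof needs no compensator, martingale representation or change of measure. It also shows that the correction term in the original update formula is always zero, and it gives the filter when one of the three original assumptions is dropped.
\end{abstract}

\section{Introduction}\label{sec:intro}

In a stochastic volatility model, the diffusion coefficient of a stock price is driven by a random process that market participants cannot see. What they see is a list of trades or quotes. Both the recorded prices and the waiting times between them carry information about the volatility, so its estimation is a filtering problem with marked point process observations. Frey and Runggaldier \cite{FR} treated this problem for doubly stochastic Poisson observation times by means of a Kallianpur--Striebel formula. Cvitani\'c, Liptser and Rozovskii \cite{CLR} obtained exact filtering equations for a much wider class of observation times, which need not have an intensity.

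The present paper is about the proof of the main theorem of \cite{CLR}. The original argument follows the innovations method (see \cite{Bre}). It computes the compensator of the observation measure, shows that the filter is a semimartingale, and applies the martingale representation theorem. It then identifies the integrand as a conditional expectation under the Dol\'eans measure, and finally splits the resulting stochastic equation into two recursions. We know of no other proof in this generality. Later work on filtering with predictable jumps, by Bandini, Calvia and Colaneri \cite{BCC} and by Schmidt and Tambe-Ndonfack \cite{ST}, also obtains the filter through martingale representation.

We derive the two recursions directly. Once the first $k$ observations are fixed, either the next one has arrived, and Bayes' rule applies, or it has not, and we condition on the single event $\{\tau_{k+1}>t\}$. In the second case the filter is a quotient. Its numerator satisfies a linear equation, obtained by stopping one martingale at $\tau_{k+1}$. Besides conditioning and Fubini's theorem, we use only optional stopping and integration by parts for Stieltjes integrals.

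The ingredients are not new. The quotient is Dellacherie's formula, familiar in credit risk (see \cite{EJY}). It is combined with a stopped signal in \cite{FRL}, and conditioning on the value of a random time through a density is developed in \cite{EJJ}. For jump signals, the idea of solving a linear equation between events and then normalizing appears in Rudemo \cite{Ru1,Ru2} and Fan \cite{Fan}. A Bayes recursion at the jump times of a piecewise deterministic process is used in \cite{BSD}. Confortola and Fuhrman \cite{CF} give an elementary derivation, by time discretization, of the filter for a finite Markov chain observed without noise. The joint density in Lemma~\ref{lem:bayes} is also the starting point of \cite{CLR}. Our contribution is to show that these elementary devices give the whole theorem of \cite{CLR}, including observation times whose distributions have atoms.

Section~\ref{sec:model} sets up the model and Section~\ref{sec:main} states the theorem. The complete proof is in Section~\ref{sec:proofs}, and Section~\ref{sec:ex} contains two further examples.

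\section{Mathematical model}\label{sec:model}

The model is that of \cite{CLR}, and we keep most of its notation.

\subsection{Risky asset and observation times}

All processes are adapted to a filtration $\mathbf F=(\F_t)_{t\ge0}$ on $(\Omega,\F,\PP)$ satisfying the usual conditions. The log-price is
\[
X_t=\log S_0+\int_0^t\bigl(m(\theta_s)-\tfrac12v^2(\theta_s)\bigr)\,ds+\int_0^tv(\theta_s)\,dB_s .
\]
Here $B$ is a Brownian motion, $S_0>0$ is a constant, and $m$ and $v$ are bounded Borel functions with $v>0$. The observation times are $\mathbf F$-stopping times such that $\tau_0=0$, $\tau_k<\tau_{k+1}$ on $\{\tau_k<\infty\}$, and $\tau_k\uparrow\infty$. We abbreviate $X_{\tau_k}$ to $X_k$, with $X_k=0$ if $\tau_k=\infty$. Put
\[
\mu([0,t]\times\Gamma)=\sum_{i\ge1}I_{\{\tau_i\le t,\;X_i\in\Gamma\}},\qquad N_t=\mu([0,t]\times\R).
\]
The information in the first $k$ observations, and the information available at time $t$, are
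\[
\G(k)=\sigma\{(\tau_i,X_i):i\le k\},\qquad
\G_t=\sigma\{\mu([0,s]\times\Gamma):s\le t,\ \Gamma\in\mathcal B(\R)\}.
\]
Before $\tau_{k+1}$, only the terms $i\le k$ contribute to $\mu$. From $\tau_k$ on, the first $k$ observations can be read off from $\mu$. Hence:
\begin{itemize}
\item[(G1)] every event of $\G_t$ coincides on $\{t<\tau_{k+1}\}$ with an event of $\G(k)$;
\item[(G2)] if $A\in\G(k)$, then $A\cap\{\tau_k\le t\}\in\G_t$.
\end{itemize}

\subsection{Volatility process}

The signal $\theta$ is a real c\`adl\`ag Markov process with respect to $\mathbf F$, with generator $\Lg$. In \cite{CLR} it solves an It\^o equation with jumps and Lipschitz coefficients, so that, on smooth functions,
\[
\Lg f(x)=b(t,x)f'(x)+\tfrac12\sigma^2(t,x)f''(x)
+\int_\R\bigl(f(x+c(x,z))-f(x)-f'(x)c(x,z)\bigr)K(dz).
\]
The time argument of $\Lg f$ is suppressed. The form of $\Lg$ will play no role. We use only the defining property of its (extended) domain: for $f$ in the domain,
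\begin{equation}\label{eq:mart}
M_t=f(\theta_t)-f(\theta_0)-\int_0^t\Lg f(\theta_s)\,ds
\end{equation}
is a right-continuous $\mathbf F$-local martingale. For bounded $f\in C^2$ this is It\^o's formula. If $f$ is bounded and $\int_0^tE|\Lg f(\theta_s)|\,ds<\infty$ for all $t$, then $E\sup_{s\le t}|M_s|<\infty$, so $M$ is a martingale.

For $s<t$, let $\rho_{s,t}$ be the normal density with mean $\int_s^t(m-\frac12v^2)(\theta_r)\,dr$ and variance $\int_s^tv^2(\theta_r)\,dr$. Let $\F^\theta_\infty$ be the $\sigma$-algebra generated by the whole path of $\theta$. Let $G_k^\theta$ be a regular conditional distribution of $\tau_{k+1}$ given $\F^\theta_\infty\vee\G(k)$.

\subsection{Assumptions}

\begin{ass}\label{A0}
If $\zeta$ is an a.s.\ finite $(\G_t)$-predictable time, then $\PP(N_\zeta\ne N_{\zeta-}\mid\G_{\zeta-})$ a.s.\ takes only the values $0$ and $1$.
\end{ass}

\begin{ass}\label{A1}
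The pair $(\theta,N)$ and the Brownian motion $B$ are independent.
\end{ass}

\begin{ass}\label{A2}
For each $k$ there is a $\G(k)$-measurable, locally finite random measure $\Phi_k$, with no mass on $[0,\tau_k]$, such that a.s.\ on $\{\tau_k<\infty\}$
\[
G_k^\theta(dt)=\phi(\tau_k,t)\,\Phi_k(dt).
\]
\end{ass}

As usual, the density $\phi(\tau_k,t)$ is taken jointly measurable in $t$, the path of $\theta$ and the first $k$ observations. If $\tau_{k+1}$ can be infinite, we count $\infty$ as a point of the time axis, and $\Phi_k$ has an atom there.

\section{Main result and an introductory example}\label{sec:main}

\subsection{Main result}

The filter is $\pi_t(f)=E(f(\theta_t)\mid\G_t)$. For bounded Borel $f$ and $t>\tau_k$, the structure functions of \cite{CLR} are
\begin{align*}
\psi_k(f;t,y,\theta_{\tau_k})&=E\bigl(f(\theta_t)\,\rho_{\tau_k,t}(y-X_k)\,\phi(\tau_k,t)\bigm|\sigma\{\theta_{\tau_k}\}\vee\G(k)\bigr),\\
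\bar\psi_k(f;t,\theta_{\tau_k})&=E\bigl(f(\theta_t)\,\phi(\tau_k,t)\bigm|\sigma\{\theta_{\tau_k}\}\vee\G(k)\bigr).
\end{align*}
They are computed from a regular conditional distribution of the path of $\theta$, which defines them for all $(t,y)$ at once. In $\pi_{\tau_k}(\psi_k(f;t,y))$ and $\pi_{\tau_k}(\bar\psi_k(f;t))$, the last argument is integrated against the conditional law of $\theta_{\tau_k}$ given $\G(k)$. Put
\begin{equation}\label{eq:M}
\M_k(f;t,\pi_t)=\frac{\pi_{\tau_k}(\bar\psi_k(f;t))-\pi_{t-}(f)\,\pi_{\tau_k}(\bar\psi_k(1;t))}
{\int_{[t,\infty]}\pi_{\tau_k}(\bar\psi_k(1;s))\,\Phi_k(ds)},
\end{equation}
with the value $0$ when the numerator vanishes.

\begin{theorem}[{\cite[Theorem 3.1]{CLR}}]\label{thm:main}
Suppose that Assumptions \ref{A0}--\ref{A2} hold. Let $f$ be a bounded Borel function in the domain of $\Lg$, with $\int_0^tE|\Lg f(\theta_s)|\,ds<\infty$ for all $t$. Then $\pi(f)$ has a c\`adl\`ag version, and a.s., for every $k\ge0$:
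\begin{itemize}
\item[\rm(1)] if $\tau_{k+1}<\infty$, then
\begin{equation}\label{eq:jump}
\pi_{\tau_{k+1}}(f)=\frac{\pi_{\tau_k}(\psi_k(f;t,y))}{\pi_{\tau_k}(\psi_k(1;t,y))}\bigg|_{t=\tau_{k+1},\,y=X_{k+1}}
-\M_k(f;t,\pi_t)\big|_{t=\tau_{k+1}}\Phi_k(\{\tau_{k+1}\});
\end{equation}
\item[\rm(2)] for $\tau_k<t<\tau_{k+1}$,
\begin{equation}\label{eq:cont}
d\pi_t(f)=\pi_t(\Lg f)\,dt-\M_k(f;t,\pi_t)\,\Phi_k(dt).
\end{equation}
\end{itemize}
\end{theorem}

\subsection{Remarks}

1. In \cite[Corollary 1]{CLR}, the vanishing of the last term of \eqref{eq:jump} is an additional hypothesis, under which the filter can be computed at the observation times alone. Our proof shows that this hypothesis is automatic.

\begin{corollary}\label{cor}
Under the assumptions of Theorem~\ref{thm:main}, the last term of \eqref{eq:jump} is a.s.\ zero.
\end{corollary}

2. The authors of \cite{CLR} remark that Assumption~\ref{A0} serves only to simplify the form of the filter. Theorem~\ref{thm:general} below gives the form without it: delete the last term of \eqref{eq:jump}, and integrate over $(t,\infty]$ instead of $[t,\infty]$ in \eqref{eq:M}. Example~\ref{ex:atom} shows that both changes are then needed.

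\begin{example}[\textit{Equally spaced observations}]
Let $\tau_k=k\varepsilon$. Take $\phi=1$ and let $\Phi_k$ be the unit mass at $(k+1)\varepsilon$. Then \eqref{eq:cont} is the forward equation $d\pi_t(f)=\pi_t(\Lg f)\,dt$. By Corollary~\ref{cor}, \eqref{eq:jump} is the usual Bayes update of a discrete-time filter.
\end{example}

\section{Proofs}\label{sec:proofs}

We first find the filter at an observation time, and then between observations. Assumption~\ref{A0} enters only in Section~\ref{sec:final}.

Fix $k$, work on $\{\tau_k<\infty\}$, and write $T=\tau_{k+1}$, $Y=X_{k+1}$ and $\Phi=\Phi_k$. Let $\PP_k$ be a regular conditional distribution of $(\theta,T,Y)$ given $\G(k)$, with expectation $E_k$. Under $\PP_k$, the quantities $\tau_k$, $X_k$ and $\Phi$ are nonrandom. Define
\begin{align*}
q_t(f,y)&=E_k\bigl[f(\theta_t)\rho_{\tau_k,t}(y-X_k)\phi(\tau_k,t)\bigr],
& u_t(f)&=E_k\bigl[f(\theta_t)I_{\{T>t\}}\bigr],\\
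q_t(f)&=E_k\bigl[f(\theta_t)\phi(\tau_k,t)\bigr],
& H_t&=\PP_k(T>t).
\end{align*}
Then $q_t(f)=\int q_t(f,y)\,dy$. By the tower property,
\begin{equation}\label{eq:dict}
q_t(f,y)=\pi_{\tau_k}(\psi_k(f;t,y)),\qquad q_t(f)=\pi_{\tau_k}(\bar\psi_k(f;t)).
\end{equation}
By Assumption~\ref{A2}, the law of $T$ under $\PP_k$ is $q_t(1)\Phi(dt)$. Therefore
\begin{equation}\label{eq:H}
H_{\tau_k}=1,\qquad dH_t=-q_t(1)\,\Phi(dt),
\end{equation}
and the denominator in \eqref{eq:M} is $\PP_k(T\ge t)=H_{t-}$. Almost surely $0<q_T(1)<\infty$ and $H_{T-}>0$, because the law of $T$ gives no mass to the times at which these inequalities fail. In particular, $H_t>0$ for $t<T$.

\subsection{Bayes' rule at an observation time}

\begin{lemma}\label{lem:bayes}
For bounded Borel functions $f$ and $g$,
\begin{equation}\label{eq:density}
E_k\bigl[f(\theta_T)g(T,Y)I_{\{T<\infty\}}\bigr]=\int_{(\tau_k,\infty)}\int_\R g(t,y)\,q_t(f,y)\,dy\,\Phi(dt).
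\end{equation}
Consequently, a.s.\ on $\{T<\infty\}$,
\begin{equation}\label{eq:bayes}
E\bigl(f(\theta_T)\mid\G(k+1)\bigr)=\frac{q_T(f,Y)}{q_T(1,Y)}.
\end{equation}
\end{lemma}

\begin{proof}
Given $(\theta,N)$, the times $\tau_i$ are fixed and, by Assumption~\ref{A1}, $X$ has independent Gaussian increments. So, given $\theta$, $\G(k)$ and $T<\infty$, the variable $Y$ has density $\rho_{\tau_k,T}(y-X_k)$. Given $\theta$ and $\G(k)$, the time $T$ has law $\phi(\tau_k,t)\Phi(dt)$. Integrating out $Y$, then $T$, then $\theta$ gives \eqref{eq:density}.

The case $f=1$ says that $(T,Y)$ has density $q_t(1,y)$ on $\{T<\infty\}$. Thus $0<q_T(1,Y)<\infty$ a.s.\ there. Since $|q_t(f,y)|\le\|f\|_\infty q_t(1,y)$, the right side of \eqref{eq:density} equals
\[
E_k\Bigl[\frac{q_T(f,Y)}{q_T(1,Y)}\,g(T,Y)I_{\{T<\infty\}}\Bigr].
\]
As $\G(k+1)=\G(k)\vee\sigma\{T,Y\}$, this proves \eqref{eq:bayes}.
\end{proof}

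\subsection{The filter without Assumption \ref{A0}}

\begin{theorem}\label{thm:general}
Suppose that Assumptions \ref{A1} and \ref{A2} hold, and let $f$ be as in Theorem~\ref{thm:main}. Then $\pi(f)$ has a c\`adl\`ag version, and a.s., for every $k$,
\begin{align}
\pi_T(f)&=\frac{q_T(f,Y)}{q_T(1,Y)}&&\text{if }T<\infty,\label{eq:gjump}\\
d\pi_t(f)&=\pi_t(\Lg f)\,dt-\frac{q_t(f)-\pi_{t-}(f)q_t(1)}{H_t}\,\Phi(dt)&&\text{for }\tau_k<t<T.\label{eq:gcont}
\end{align}
\end{theorem}

\begin{proof}
\emph{Step 1: the filter is a quotient.} Fix $t$, and let $h(\theta_t)$ be integrable. By (G1), every $\G_t$-measurable subset of $\{\tau_k\le t<T\}$ has the form $A\cap\{T>t\}$, where $A\in\G(k)$ and $A\subset\{\tau_k\le t\}$. Conditioning on $\G(k)$ gives
\[
E\bigl[h(\theta_t)I_AI_{\{T>t\}}\bigr]=E\bigl[u_t(h)I_A\bigr]=E\Bigl[\frac{u_t(h)}{H_t}I_AI_{\{T>t\}}\Bigr].
\]
By (G2), the restriction of $u_t(h)/H_t$ to $\{\tau_k\le t<T\}$ is $\G_t$-measurable. Hence
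\begin{equation}\label{eq:ratio}
\pi_t(h)=u_t(h)/H_t\qquad\text{a.s.\ on }\{\tau_k\le t<T\}.
\end{equation}
This applies to $h=f$ and, for almost every $t$, to $h=\Lg f$.

\emph{Step 2: the numerator satisfies a linear equation.} On $\{\tau_k\le t\}$, the martingale \eqref{eq:mart} satisfies
\[
M_{t\wedge T}-M_{\tau_k}=f(\theta_t)I_{\{T>t\}}+f(\theta_T)I_{\{T\le t\}}-f(\theta_{\tau_k})-\int_{\tau_k}^t\Lg f(\theta_s)I_{\{T>s\}}\,ds .
\]
Since $\G(k)\subset\F_{\tau_k}$, optional stopping at $t\wedge\tau_k\le t\wedge T$ shows that the left side has conditional mean zero given $\G(k)$. Apply $E_k$, and evaluate the second term on the right by \eqref{eq:density}. We get
\begin{equation}\label{eq:linear}
u_t(f)=E_kf(\theta_{\tau_k})+\int_{\tau_k}^tu_s(\Lg f)\,ds-\int_{(\tau_k,t]}q_s(f)\,\Phi(ds).
\end{equation}
The right side is c\`adl\`ag and of locally finite variation, and from now on $u_t(f)$ denotes this version. The bound
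\begin{equation}\label{eq:bound}
|u_t(f)|\le\|f\|_\infty H_t
\end{equation}
extends from rational $t$ to all $t\ge\tau_k$ by right continuity.

Formula \eqref{eq:ratio}, used for every $k$, now defines a c\`adl\`ag version of $\pi(f)$. Its value at $\tau_k$ is $u_{\tau_k}(f)=E(f(\theta_{\tau_k})\mid\G(k))$. The same fact for $k+1$, together with \eqref{eq:bayes}, is \eqref{eq:gjump}.

\emph{Step 3: normalization.} On $[\tau_k,T)$ we have $H>0$, so $\pi(f)=u(f)/H$ has locally finite variation there. Integration by parts in $u_t(f)=H_t\pi_t(f)$ gives
\[
H_t\,d\pi_t(f)=du_t(f)-\pi_{t-}(f)\,dH_t .
\]
Substitute \eqref{eq:linear} and \eqref{eq:H}, divide by $H_t$, and use \eqref{eq:ratio} with $h=\Lg f$. The result is \eqref{eq:gcont}.
\end{proof}

\subsection{Proof of Theorem \ref{thm:main}}\label{sec:final}

We first show that, under Assumption~\ref{A0}, the function $H$ can jump only to zero. That is, a.s.,
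\begin{equation}\label{eq:zero}
(H_{t-}-H_t)\,H_t=0\qquad\text{for all }t\in(\tau_k,\infty).
\end{equation}
Every jump time of $H$ is one of the countably many times
\[
R=\inf\{t\ge\tau_k:H_t\le r\},\qquad r\in(0,1)\cap\mathbb Q,
\]
where $R=\infty$ if the set is empty or $\tau_k=\infty$. Each $R$ is $\G(k)$-measurable and exceeds $\tau_k$ on $\{\tau_k<\infty\}$. By (G2), the times $j\wedge(\tau_k\vee(R-1/j))$, $j\ge1$, are $(\G_t)$-stopping times, and they announce $R$. So $\zeta=R\wedge n$ is finite and predictable for each integer $n\ge1$. It suffices to prove \eqref{eq:zero} at $t=\zeta$ on $\{\tau_k<\zeta\}$.

Assumption~\ref{A0} says that $\{N_\zeta\ne N_{\zeta-}\}$ agrees a.s.\ with an event of $\G_{\zeta-}$. This $\sigma$-algebra is generated by the sets $C\cap\{t<\zeta\}$ with $C\in\G_t$ (note that $\G_0$ is trivial). By (G1), each of its events therefore coincides on $\{\zeta\le T\}$ with an event of $\G(k)$. Hence there is $A\in\G(k)$ such that, a.s.\ on $\{\tau_k<\zeta\le T\}$, we have $T=\zeta$ if and only if $A$ occurs. Thus, on $\{\tau_k<\zeta\}$,
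\[
H_{\zeta-}-H_\zeta=\PP_k(T=\zeta)=0\ \text{ off }A,\qquad H_\zeta=\PP_k(T>\zeta)=0\ \text{ on }A.
\]
This proves \eqref{eq:zero}.

\emph{Part \textup{(2)}.} For $\tau_k<t<T$ we have $H_t>0$, so $H_t=H_{t-}$ by \eqref{eq:zero}. In view of \eqref{eq:dict}, equation \eqref{eq:gcont} is then \eqref{eq:cont}.

\emph{Part \textup{(1)}.} By \eqref{eq:dict} and \eqref{eq:gjump}, it remains to show that the last term of \eqref{eq:jump} vanishes. This is clear if $\Phi(\{T\})=0$, so suppose that $\Phi(\{T\})>0$. Since $q_T(1)>0$, the function $H$ jumps at $T$. Hence $H_T=0$ by \eqref{eq:zero}, and $u_T(f)=0$ by \eqref{eq:bound}. Taking the jumps of \eqref{eq:linear} and \eqref{eq:H} at $T$, we find
\[
q_T(f)\,\Phi(\{T\})=u_{T-}(f)=\pi_{T-}(f)\,H_{T-}=\pi_{T-}(f)\,q_T(1)\,\Phi(\{T\}).
\]
So the numerator of \eqref{eq:M} is zero at $t=T$. This proves Theorem~\ref{thm:main} and Corollary~\ref{cor}. \qed

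\section{Examples}\label{sec:ex}

\begin{example}[\textit{Cox process arrivals}]
Let $N$ be a Cox process with bounded intensity $\lambda(\theta_t)$. On $(\tau_k,\infty)$, take $\Phi_k(dt)=dt$ and
\[
\phi(\tau_k,t)=\lambda(\theta_t)\exp\Bigl(-\int_{\tau_k}^t\lambda(\theta_s)\,ds\Bigr).
\]
The exponential is the conditional probability of $\{T>t\}$ given $\theta$ and $\G(k)$, so $q_t(f)=u_t(\lambda f)$. Equations \eqref{eq:linear} and \eqref{eq:cont} become
\[
\frac{d}{dt}u_t(f)=u_t(\Lg f-\lambda f),\qquad
\frac{d}{dt}\pi_t(f)=\pi_t(\Lg f)-\pi_t(\lambda f)+\pi_t(\lambda)\pi_t(f)
\]
for almost every $t\in(\tau_k,T)$. Suppose that $\theta$ is a finite Markov chain with intensity matrix $\Lambda$, and let $D$ be the diagonal matrix of the values of $\lambda$. Then $\pi_t$ is the row vector $\pi_{\tau_k}e^{(t-\tau_k)(\Lambda-D)}$ divided by the sum of its entries. This is the classical formula for this case (cf.\ \cite{Ru1,Ru2}).
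\end{example}

\begin{example}[\textit{An arrival that may or may not occur at a known time}]\label{ex:atom}
Let $\theta_t\equiv\theta_0$ equal $0$ or $1$ with probability $1/2$ each, let $m$ and $v$ be constant, and put $\tau_k=k+1-\theta_0$ for $k\ge1$. Assumption~\ref{A1} holds if $B$ is independent of $\theta_0$. Assumption~\ref{A2} holds with $\Phi_0=\delta_1+\delta_2$, $\phi(0,1)=\theta_0$, $\phi(0,2)=1-\theta_0$, and $\Phi_k=\delta_{\tau_k+1}$ for $k\ge1$. Assumption~\ref{A0} fails at $\zeta=1$.

Take a smooth bounded $f$ with $f(0)=0$ and $f(1)=1$. Clearly $\pi_t(f)=1/2$ for $t<1$, and $\pi_1(f)=\theta_0$. For $k=0$ we have
\[
q_1(f)=q_1(1)=H_1=\tfrac12,\qquad H_{1-}=1,\qquad \M_0(f;1,\pi_1)=\tfrac14 .
\]
Equation \eqref{eq:jump} would give $\pi_1(f)=3/4$ on $\{\theta_0=1\}$, and \eqref{eq:cont} would give $\pi_1(f)=1/4$ on $\{\theta_0=0\}$. Equations \eqref{eq:gjump} and \eqref{eq:gcont} give the correct values, $1$ and $0$.
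\end{example}

\end{document}
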